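\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathscr{H}^2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A SPECTRAL SET THAT IS NOT A COMPLETE $K$-SPECTRAL SET}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{von Neumann inequality, spectral set, similarity, completely bounded map, multiply connected domain}

\begin{abstract}
We construct a compact set $X\subset\C$ which is a spectral set for an operator $T$ but is not a complete $K$-spectral set for $T$ for any $K$. Hence $T$ is not similar to an operator with a normal $\partial X$-dilation. We also show that if $X$ is any spectral set for $T$ whose complement has $N$ components, then
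$$\|\Phi(T)\|\le\sqrt{2N-1}\,\|\Phi\|_X$$
for all matrix-valued rational functions $\Phi$. This replaces the constant of Douglas and Paulsen by its square root and is optimal up to a factor of $2$. Our examples come from multiplication operators on a renormed Hardy space.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $T$ be a bounded Hilbert space operator. A compact set $X\subset\C$ containing $\sigma(T)$ is a \emph{spectral set} for $T$ if
$$\|\phi(T)\|\le\|\phi\|_X:=\max_X|\phi|$$
for all rational $\phi$ with poles off $X$. It is a \emph{complete $K$-spectral set} for $T$ if
$$\|\Phi(T)\|\le K\|\Phi\|_X$$
for all square matrices $\Phi$ of such functions. By von Neumann's inequality (\cite{vN}), $\overline{\DD}$ is a spectral set for every contraction, and by Sz.-Nagy's dilation theorem it is a complete $1$-spectral set. In general, theorems of Arveson (\cite{Arv}) and Paulsen (\cite{Pau84}) show that $X$ is a complete $K$-spectral set for $T$ exactly when $STS^{-1}$ has a normal $\partial X$-dilation for some $S$ with $\|S\|\|S^{-1}\|\le K$.

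Agler (\cite{Agler}) proved that an annulus which is a spectral set is a complete $1$-spectral set. This is false for triply connected domains (\cite{AHR}, \cite{DM}) and for symmetric domains of higher connectivity (\cite{Pic}). On all these domains, however, a similarity restores the dilation. Indeed, Douglas and Paulsen (\cite{DP}, see also Chapter 11 of \cite{PauBook}) proved that a spectral set bounded by $N$ disjoint Jordan curves is a complete $K$-spectral set with
$$K=2N-1.$$
Their theorem leaves open the similarity form of the rational dilation problem: \emph{if an arbitrary compact set $X\subset\C$ is a spectral set for $T$, must $T$ be similar to an operator with a normal $\partial X$-dilation?} To our knowledge, it was not even known whether $K$ has to depend on $N$. Pisier's polynomially bounded operator (\cite{Pis}) does not decide these questions, because it satisfies the scalar inequality only with a constant larger than $1$.

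We answer both questions in this note. We present our examples in a form modelled on work of Tsikalas (\cite{Ts}), who obtained a sharp von Neumann type inequality on $\{r<|z|<1\}$ by putting an equivalent norm, defined through Laurent coefficients, on the Hardy space. His lower bound comes from applying the multipliers $z^n+(r/z)^n$ to a constant function, and his upper bound from substituting the operator into a model formula. In Section \ref{space} we renorm a vector-valued Hardy space in such a way that scalar multipliers stay contractive, while a matrix version of $z+r/z$ becomes large.

Our main result concerns the sets
\begin{equation}\label{X}
X=\overline{\DD}\setminus\bigcup_{k\ge1}D_k,\qquad D_k=\{|z-a_k|<r_k\},
\end{equation}
where $0<a_1\le 1/8$, $0<a_{k+1}\le a_k/8$ and $0<r_k\le a_k/4$. It is proved in Section \ref{mainproof}.

\begin{theorem}\label{main}
For $X$ as in \eqref{X}, the following are equivalent.
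\begin{enumerate}
\item[(i)] Every operator having $X$ as a spectral set is similar to an operator with a normal $\partial X$-dilation.
\item[(ii)] There is $K<\infty$ such that $X$ is a complete $K$-spectral set for every operator having $X$ as a spectral set.
\item[(iii)] There are $p\in\mathbb{N}$ and $c>0$ such that any $p$ consecutive indices include some $k$ with $r_k\ge ca_k$.
\end{enumerate}
If \textnormal{(iii)} fails, for instance if $a_k=8^{-k}$ and $r_k=8^{-k}/(4k)$, then there is a compact operator for which $X$ is a spectral set but not a complete $K$-spectral set for any $K$.
\end{theorem}

Along the way, we find the true order of growth of the Douglas--Paulsen constant. Let $K_N$ be the least number such that, for every operator, every spectral set whose complement has at most $N$ components is a complete $K_N$-spectral set.

\begin{theorem}\label{growth}
For every $N\ge1$,
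$$\sqrt{N/2}\le K_N\le\sqrt{2N-1}.$$
\end{theorem}

\noindent The upper bound requires no regularity of the set. The lower bound already holds for matrices and for domains bounded by circles.

\section{PRELIMINARIES}

We write $\CC$ for the Riemann sphere. If $T\in\mathcal{B}(H)$ and $\Phi=(\phi_{pq})$ is a $d\times d$ matrix of functions holomorphic near $\sigma(T)$, then $\Phi(T)=(\phi_{pq}(T))$ acts on $\C^d\otimes H$. A constant matrix $A$ is identified with $A\otimes I$, and an operator $B\in\mathcal{B}(H)$ with $I\otimes B$.

Any compact set containing a spectral set is again a spectral set. By Runge's theorem, the inequality $\|\phi(T)\|\le\|\phi\|_X$ passes from rational functions to all functions holomorphic near $X$. To prove that $X\supset\sigma(T)$ is a spectral set, it is enough to fix $z_0\in X$ and check that
\begin{equation}\label{red}
\|\phi(T)\|\le1\quad\text{for all rational }\phi\text{ with }\|\phi\|_X\le1\text{ and }\phi(z_0)=0.
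\end{equation}
Indeed, every rational $\psi$ with $\|\psi\|_X<1$ is the composition of such a $\phi$ with an automorphism of $\DD$, and von Neumann's inequality applies to $\phi(T)$.

We will also need the \emph{harmonic functional calculus}. For a domain $\Omega$, let $\mathcal{P}(\Omega)$ be the space of functions $g=f_1+\overline{f_2}$ with $f_1,f_2$ holomorphic on $\Omega$. If $\sigma(T)\subset\Omega$, put
$$g(T)=f_1(T)+f_2(T)^*.$$
This is well defined and continuous with respect to locally uniform convergence. If a compact subset of $\Omega$ is a spectral set for $T$, then
\begin{equation}\label{pos}
g\in\mathcal{P}(\Omega),\ g\ge0\quad\Longrightarrow\quad g(T)\ge0,
\end{equation}
as one sees by writing $g=\operatorname{Re}f$ and considering $(1-f)/(1+f)$.

Suppose now that $\Omega$ is bounded and that its boundary consists of disjoint analytic Jordan curves $\Gamma_0,\dots,\Gamma_n$. Let $P(z,x)$ be its Poisson kernel with respect to arc length $ds$, let $\omega_j$ be the harmonic measure of $\Gamma_j$, and let $\partial_\nu$ be the outward normal derivative. The classical description of the periods of a harmonic function (see Chapter 4 of \cite{Fisher}, or \cite{Pic}) says that, for a complex measure $\mu$ on $\partial\Omega$,
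\begin{equation}\label{per}
\int P(\cdot,x)\,d\mu(x)\in\mathcal{P}(\Omega)\quad\Longleftrightarrow\quad\int\partial_\nu\omega_j\,d\mu=0\ \text{ for }j=1,\dots,n.
\end{equation}

Finally, for every $N$ there are pairwise anticommuting self-adjoint unitary matrices $U_1,\dots,U_N$ of some size $d$. Let $e_1,\dots,e_d$ be the standard basis of $\C^d$, put $\xi=d^{-1/2}\sum_qe_q\otimes e_q$, and let $\overline{U_j}$ be the entrywise conjugate of $U_j$. The following facts are well known.

\begin{lemma}\label{cliff}
We have $(\overline{U_j}\otimes U_j)\xi=\xi$ for every $j$, and $\|\sum_jc_jU_j\|\le\sqrt{2N}$ whenever $|c_j|\le1$ for all $j$.
\end{lemma}

\begin{proof}
The first identity holds for any unitary matrix. For real $t_j$ we have $(\sum t_jU_j)^2=\sum t_j^2$. Hence $\|\sum c_jU_j\|\le\|\operatorname{Re}c\|_2+\|\operatorname{Im}c\|_2\le\sqrt2\,\|c\|_2$.
\end{proof}

\section{THE SPACE $\HH(W)$}\label{space}

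Fix $0<\eps<1$ and integers $2\le N\le m$. Let $\zeta_1,\dots,\zeta_m$ be M\"obius transformations, one of which has its pole at $\infty$, such that the closed disks
$$E_j=\{z\in\CC:|\zeta_j(z)|\ge1/4\}$$
are pairwise disjoint. Put
$$Y=\{z:|\zeta_j(z)|\le1\text{ for all }j\},\qquad W=\{z:|\zeta_j(z)|<1/4\text{ for all }j\}.$$
Thus $Y\subset\C$ is compact, and $W$ is a smaller domain bounded by the circles $\gamma_j=\partial E_j$. (An annulus corresponds to $\zeta_1=z$ and $\zeta_2=r/z$.) Fix $z_0\in W$ and define
$$s_0=\sum_{k=1}^m|\zeta_k(z_0)|,\qquad s_j=\max_{E_j}\sum_{k\ne j}|\zeta_k|\quad(1\le j\le m).$$
Throughout this section we assume that
\begin{equation}\label{sparse}
s_0,s_1,\dots,s_N\le\eta:=\frac{\eps}{32m},\qquad s_{N+1},\dots,s_m\le\frac14.
\end{equation}
Note that $\eta\le1/64$.

Let $\mu_j$ be the probability measure on $\gamma_j$ for which $\arg\zeta_j$ is uniformly distributed. Let $H^2(W)$ be the $\C^d$-valued Hardy space of $W$, with norm
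$$\|f\|_0^2=\sum_{j=1}^m\int_{\gamma_j}\|f\|^2\,d\mu_j.$$
Each $f\in H^2(W)$ has a Laurent decomposition
$$f=f_0+\sum_{j=1}^mf_j,\qquad f_j=\sum_{i\ge1}f_{j,i}\,\zeta_j^i,$$
with $f_0$ constant. Since $f-f_j$ is a power series in $1/\zeta_j$ near $E_j$, we have
\begin{equation}\label{coef}
f_{j,i}=\int_{\gamma_j}f\,\zeta_j^{-i}\,d\mu_j.
\end{equation}
We use the same notation for scalar functions. With $U_1,\dots,U_N$ as in Lemma \ref{cliff}, set
$$Jf=\frac1{\sqrt{2N}}\sum_{j=1}^NU_jf_{j,1}.$$
The Hilbert space $\HH(W)$ is $H^2(W)$ with the equivalent norm
$$\|f\|^2=\|f(z_0)\|^2+(1-\eps)\|Jf\|^2+\frac{\eps}{m}\|f\|_0^2.$$
The multiplier that we will test on it is
$$G=\sum_{j=1}^N\zeta_j\overline{U_j}.$$
By \eqref{sparse} and the maximum principle,
\begin{equation}\label{G}
\|G\|\le1+\eps\quad\text{on }\{z\in\CC:|\zeta_j(z)|\le1\text{ for }j=1,\dots,N\}.
\end{equation}

\begin{proposition}\label{prop}
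If \eqref{sparse} holds, then there is an operator $T$ on a finite-dimensional Hilbert space such that $Y$ is a spectral set for $T$ and
$$\|G(T)\|\ge(1-\eps)\sqrt{N/2}.$$
\end{proposition}

\begin{proof}
Let $S$ be multiplication by $z$ on $\HH(W)$, so that $\sigma(S)\subset\overline W\subset Y$. We first verify \eqref{red} for $S$. Let $\phi$ be rational with $\|\phi\|_Y\le1$ and $\phi(z_0)=0$, and let $f\in\HH(W)$.

For $\phi$, the circle in \eqref{coef} can be moved to $\{|\zeta_j|=1\}$. This gives $|\phi_{j,i}|\le1$, and so
$$|\phi_j|\le\tfrac43|\zeta_j|\ \text{ on }\overline W\quad(1\le j\le m),\qquad|\phi_0|\le\tfrac43\eta.$$
On every $\gamma_j$ we therefore have $|\phi|\le\frac43(\eta+\frac14+\frac14)\le\frac{11}{16}$. Hence
\begin{equation}\label{slack}
\|\phi f\|_0^2\le\tfrac12\|f\|_0^2.
\end{equation}

For $f$, formula \eqref{coef} gives $\|f_{k,i}\|\le4^i\|f\|_0$. Thus $\|f_k(z)\|\le8|\zeta_k(z)|\,\|f\|_0$ whenever $|\zeta_k(z)|\le1/8$. Now fix $1\le j\le N$. By \eqref{sparse}, the following estimates hold pointwise on $\gamma_j$:
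$$|\phi_j|\le\tfrac13,\qquad|\phi-\phi_j|\le\tfrac83\eta,\qquad\|f-f(z_0)-f_j\|\le16\eta\|f\|_0.$$
Write
$$\phi f=\phi_jf(z_0)+\phi_jf_j+(\phi-\phi_j)f+\phi_j\big(f-f(z_0)-f_j\big)$$
and integrate against $\zeta_j^{-1}d\mu_j$. The second term contributes nothing, because it contains only powers $\zeta_j^i$ with $i\ge2$. We obtain
$$\|(\phi f)_{j,1}-\phi_{j,1}f(z_0)\|\le4\big(\tfrac83+\tfrac{16}3\big)\eta\|f\|_0=\frac\eps m\|f\|_0.$$
Since $|\phi_{j,1}|\le1$ and $N\le m$, Lemma \ref{cliff} yields
$$\|J(\phi f)\|\le\|f(z_0)\|+\frac{\eps}{\sqrt{2m}}\|f\|_0.$$
We combine this with \eqref{slack}, the equality $(\phi f)(z_0)=0$ and the elementary inequality $(1-\eps)(x+y)^2\le x^2+y^2/\eps$. The result is
$$\|\phi f\|^2\le\|f(z_0)\|^2+\frac{\eps}{2m}\|f\|_0^2+\frac{\eps}{2m}\|f\|_0^2\le\|f\|^2.$$
Thus $Y$ is a spectral set for $S$.

Next, regard $\xi$ as a constant function in $\C^d\otimes\HH(W)$. Its squared norm is $1+\eps$. By Lemma \ref{cliff},
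$$(I\otimes J)G(S)\xi=\frac1{\sqrt{2N}}\sum_{j=1}^N(\overline{U_j}\otimes U_j)\xi=\sqrt{N/2}\;\xi.$$
Consequently,
$$\|G(S)\|^2\ge\frac{1-\eps}{1+\eps}\cdot\frac N2>(1-\eps)^2\,\frac N2.$$

It remains to pass to finite dimensions. For a finite set $\Lambda\subset W$, let $T_\Lambda$ be the compression of $S$ to the orthogonal complement of the functions vanishing on $\Lambda$. Those functions form a subspace of finite codimension which is invariant under all multipliers. Hence $\sigma(T_\Lambda)=\Lambda$ and $\phi(T_\Lambda)$ is the compression of $\phi(S)$, so $Y$ is a spectral set for $T_\Lambda$. As $\Lambda$ increases to a dense subset of $W$, the corresponding projections converge strongly to $I$, and so $\|G(T_\Lambda)\|\to\|G(S)\|$. We take $T=T_\Lambda$ with $\Lambda$ large.
\end{proof}

\begin{remark}
The first two terms in the norm of $\HH(W)$ imitate Parrott's homomorphisms (\cite{Par}), which depend only on the value and the gradient of a function at one point. The factor $\sqrt{N/2}$ produced by anticommuting matrices is also familiar in that context; see Paulsen \cite{Pau92}. Such homomorphisms are a standard source of counterexamples in several variables (for a recent one, see \cite{MR}), but they give none in the plane, where the gradient has a single component. Proposition \ref{prop} works because the $N$ coefficients $\phi_{j,1}$ behave almost like partial derivatives at $z_0$, and \eqref{slack} leaves enough room to absorb the error.
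\end{remark}

\section{PROOF OF THEOREM \ref{growth}}

The lower bound follows from Proposition \ref{prop}. For the upper bound, we construct a model formula for $(2N-1)I-\Phi\Phi^*$ out of scalar positive harmonic functions.

\begin{proof}[Proof of Theorem \ref{growth}]
The lower bound is trivial for $N=1$. For $N\ge2$, take $m=N$, $z_0=0$ and
$$\zeta_j=\frac{t^2}{z-jt}\quad(1\le j<N),\qquad\zeta_N=z.$$
As $t\to0^+$, the disks $E_j$ become disjoint and every $s_j$ is $O(t)$. So \eqref{sparse} holds for small $t$. The complement of $Y$ has $N$ components, and Proposition \ref{prop} and \eqref{G} give $K_N\ge\frac{1-\eps}{1+\eps}\sqrt{N/2}$. Now let $\eps\to0$.

For the upper bound, let $X$ be a spectral set for $T$ whose complement has at most $N$ components, and let $\Phi$ be a rational matrix function with $\|\Phi\|_X<1$. In each component of $\CC\setminus X$, choose a nonempty relatively compact subdomain $V_i$ bounded by finitely many disjoint analytic Jordan curves. We take these so large that $\bigcup V_i$ contains $\infty$, the poles of $\Phi$ and all points where $\|\Phi\|\ge1$. The open set $\CC\setminus\bigcup\overline{V_i}$ contains $X$ and has finitely many components. Each component $\Omega$ has at most $N$ boundary curves, since every component of $\CC\setminus\overline\Omega$ contains some $V_i$. Applied to $T$, the indicator functions of the components give contractive idempotents, that is, orthogonal projections, and these commute with $T$. We may treat the resulting summands of $T$ separately.

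We can therefore assume the following. The domain $\Omega$ is bounded by analytic curves $\Gamma_0,\dots,\Gamma_n$ with $n\le N-1$, the operator $T$ has spectrum in $\Omega$ and satisfies \eqref{pos}, and $\Phi$ is holomorphic near $\overline\Omega$ with $\|\Phi\|\le1$ on $\overline\Omega$. We must show that $\|\Phi(T)\|^2\le2n+1$.

Choose a basis $u_1,\dots,u_n$ of the real span of $\omega_1,\dots,\omega_n$ which is orthonormal for the inner product $\int_\Omega\nabla u\cdot\nabla v$. For $g\in C(\partial\Omega)$, define an $n\times n$ matrix $M(g)$ by
$$M_{ab}(g)=\int_{\partial\Omega}g\,u_b\,\partial_\nu u_a\,ds.$$
Then $M_{ab}(\bar g)=\overline{M_{ab}(g)}$, and $M(1)=I$ by Green's formula. (If $n=0$, we read $\det M(g)=1$ and $\tr M(g)=0$.) Let $\Pi=\Gamma_0\times\dots\times\Gamma_n$, with points $x=(x_0,\dots,x_n)$, and let $dx$ be the product of the arc length measures.

\begin{lemma}\label{det}
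There is a continuous family $(h_x)_{x\in\Pi}$ of positive functions in $\mathcal{P}(\Omega)$ such that, for every $g\in\mathcal{P}(\Omega)\cap C(\overline\Omega)$,
\begin{equation}\label{gen}
\int_\Pi g(x_0)g(x_1)\cdots g(x_n)\,h_x\,dx=\det M(g)\cdot g\quad\text{on }\Omega.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{det}]
Write $\omega_j=\sum_bB_{bj}u_b$ for $1\le j\le n$, and set
$$h_x(z)=\frac1{\det B}\det\begin{bmatrix}P(z,x_0)&\cdots&P(z,x_n)\\ \partial_\nu u_1(x_0)&\cdots&\partial_\nu u_1(x_n)\\ \vdots&&\vdots\\ \partial_\nu u_n(x_0)&\cdots&\partial_\nu u_n(x_n)\end{bmatrix}=\sum_{j=0}^nc_j(x)P(z,x_j).$$
A determinant with a repeated row vanishes, so $(c_j)=(c_j(x))$ solves the system
\begin{equation}\label{sys}
\sum_{j=0}^nc_j\,\partial_\nu u_a(x_j)=0,\qquad a=1,\dots,n.
\end{equation}
By \eqref{per}, $h_x\in\mathcal{P}(\Omega)$.

We claim that the entries of any nonzero real solution of \eqref{sys} are all positive or all negative. After a change of sign, $L=\{j:c_j>0\}$ is nonempty. Suppose $L\ne\{0,\dots,n\}$ and put $\omega=\sum_{j\in L}\omega_j$. By Hopf's lemma, $\partial_\nu\omega$ is positive on $\Gamma_j$ for $j\in L$ and negative on the other curves. Hence $\sum_jc_j\partial_\nu\omega(x_j)>0$. This contradicts \eqref{sys}, because $\omega$ lies in the span of $1,u_1,\dots,u_n$, and the claim follows. In particular, the solution space is one-dimensional, so \eqref{sys} has rank $n$ and the cofactors $c_j(x)$ do not all vanish. They are therefore all nonzero and of one sign. This sign is independent of $x$, as $\Pi$ is connected.

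Column $j$ of the determinant depends only on $x_j$. So the left side of \eqref{gen} is obtained by integrating column $j$ against $g\,ds$ over $\Gamma_j$, for each $j$. Having done so, add columns $1,\dots,n$ to column $0$. By the Poisson formula and \eqref{per}, column $0$ becomes $(g(z),0,\dots,0)^t$. The complementary minor has entries
$$\int_{\Gamma_j}g\,\partial_\nu u_a\,ds=\int_{\partial\Omega}g\,\omega_j\,\partial_\nu u_a\,ds=(M(g)B)_{aj}.$$
This proves \eqref{gen}. Taking $g=1$ gives $\int_\Pi h_x\,dx=1$, so the common sign of the $c_j(x)$ is positive.
\end{proof}

For $g\in\mathcal{P}(\Omega)\cap C(\overline\Omega)$, put
$$Z_g(x)=\sum_{j=0}^ng(x_j)-\tr M(g).$$
Let $g_1,g_2$ be two such functions and write $\tau_i=\tr M(g_i)$. Apply \eqref{gen} to $1+sg_1+tg_2$. Comparing the coefficients of $s$, $t$ and $st$, we find
$$\int_\Pi\sum_jg_i(x_j)\,h_x\,dx=g_i+\tau_i,$$
$$\int_\Pi\sum_{j\ne k}g_1(x_j)g_2(x_k)\,h_x\,dx=\tau_2g_1+\tau_1g_2+\tau_1\tau_2-\tr\big(M(g_1)M(g_2)\big).$$
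When we pass to $Z_{g_1}$ and $Z_{g_2}$, all terms containing $\tau_1$ or $\tau_2$ cancel:
\begin{equation}\label{m1}
\int_\Pi Z_{g_i}\,h_x\,dx=g_i,
\end{equation}
\begin{equation}\label{m2}
\int_\Pi Z_{g_1}Z_{g_2}\,h_x\,dx=\int_\Pi\sum_jg_1(x_j)g_2(x_j)\,h_x\,dx-\sum_{a,b}M_{ab}(g_1)M_{ba}(g_2).
\end{equation}
Define the matrices $Z(x)=Z_\Phi(x)$ and $M_{ab}=M_{ab}(\Phi)$ entrywise. The next lemma controls the last term of \eqref{m2}.

\begin{lemma}\label{berg}
The matrix $R=nI+\sum_{a,b}M_{ab}M_{ba}^*$ is positive semi-definite.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{berg}]
The functions $v_a=2\,\partial u_a/\partial z$ are holomorphic near $\overline\Omega$. Since $u_a$ is constant on each boundary curve, $\partial_\nu u_a\,ds=-iv_a\,dz$ along $\partial\Omega$. Stokes' theorem gives
$$M_{ab}=-i\int_{\partial\Omega}\Phi\,u_bv_a\,dz=\int_\Omega\Phi\,v_a\overline{v_b}\,dA.$$
The same formula with $1$ in place of $\Phi$ shows that $\overline{v_1},\dots,\overline{v_n}$ are orthonormal in $L^2(\Omega)$. The block matrix $(M_{ab})$ is thus a compression of multiplication by $\Phi$, and so it is a contraction. Each of its $n$ block rows is then a contraction, whence $\sum_{a,b}M_{ab}M_{ab}^*\le nI$. It follows that
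$$R\ge\sum_{a,b}\big(M_{ab}M_{ab}^*+M_{ab}M_{ba}^*\big)=\frac12\sum_{a,b}(M_{ab}+M_{ba})(M_{ab}+M_{ba})^*\ge0,$$
as required.
\end{proof}

We now apply \eqref{m1} and \eqref{m2} to the entries of $\Phi$ and their conjugates, and substitute $T$. This gives
$$\int_\Pi h_x(T)\,dx=I,\qquad\int_\Pi Z(x)\,h_x(T)\,dx=\Phi(T),$$
$$\int_\Pi Z(x)Z(x)^*\,h_x(T)\,dx=\int_\Pi\sum_j\Phi(x_j)\Phi(x_j)^*\,h_x(T)\,dx+nI-R.$$
The operator $h_x(T)$ is self-adjoint and commutes with constant matrices. Expanding the first integral below, we therefore arrive at the model formula
\begin{align*}
(2n+1)I-\Phi(T)\Phi(T)^*={}&\int_\Pi\big(Z(x)-\Phi(T)\big)\,h_x(T)\,\big(Z(x)-\Phi(T)\big)^*dx\\
&+\int_\Pi\sum_{j=0}^n\big(I-\Phi(x_j)\Phi(x_j)^*\big)\,h_x(T)\,dx+R.
\end{align*}
By \eqref{pos} and Lemma \ref{berg}, all three terms on the right are positive. Hence $\|\Phi(T)\|^2\le2n+1\le2N-1$.
\end{proof}

\begin{remark}
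Up to normalization, the $h_x$ are the real parts of the classical extremal functions of positive real part, which have one pole on each boundary curve. These functions, and the positivity of the cofactors $c_j(x)$, appear in \cite{AHR}, \cite{DM} and \cite{Pic}. What we add is the product formula \eqref{gen} and its use to second order.
\end{remark}

\section{PROOF OF THEOREM \ref{main}}\label{mainproof}

A long run of relatively small holes in $X$ allows us to apply Proposition \ref{prop} with $N$ large. If there are no such runs, every function splits into almost orthogonal pieces, each involving a bounded number of holes.

\begin{proof}[Proof of Theorem \ref{main}]
By the theorems of Arveson and Paulsen quoted in the introduction, (ii) implies (i), and the last assertion of the theorem shows that (i) implies (iii). It remains to prove that assertion and the implication (iii)$\Rightarrow$(ii).

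First, suppose that (iii) fails. Given $N\ge2$, choose $L\ge1$ so large that, with $p=N+2L$ and $m=p+2$, we have $8^{-L}\le1/(128m)$. Then choose $c>0$ with $4cp\le1/(128m)$; in particular $c<1/100$. There are $p+N$ consecutive indices $k$ with $r_k<ca_k$. Hence there is $l\ge N$ such that
$$r_k<ca_k\qquad\text{for }l<k\le l+p.$$
We apply Section \ref{space} with $z_0=-a_{l+L+1}$ and the $m$ M\"obius transformations
$$\zeta_+=\frac{4z}{3a_l},\qquad\zeta_-=\frac{5a_{l+p+1}}{4z},\qquad\zeta_k=\frac{r_k}{z-a_k}\quad(l<k\le l+p).$$
The corresponding set $Y$ is contained in $X$, and the disks
$$E_+=\{|z|\ge3a_l/16\},\qquad E_-=\{|z|\le5a_{l+p+1}\},\qquad E_k=\{|z-a_k|\le4r_k\}$$
are pairwise disjoint.

The distance from $a_k$ to $z_0$, and to each of these disks other than $E_k$, is at least $a_k/4$. So $|\zeta_k|\le4c$ there. We also have $|\zeta_+|\le8^{-p}$ on $E_-$, $|\zeta_-|\le8^{-p}$ on $E_+$, and
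$$|\zeta_+|+|\zeta_-|\le\tfrac32\big(8^{-(k-l)}+8^{-(l+p+1-k)}\big)\quad\text{on }E_k.$$
The right side is always less than $1/5$. For the $N$ middle indices $l+L<k\le l+L+N$ it is at most $8^{-L}$, and likewise $|\zeta_+(z_0)|+|\zeta_-(z_0)|\le8^{-L}$. We number the transformations so that these $N$ come first. Then $s_0,\dots,s_N\le8^{-L}+4cp\le1/(64m)$, and the remaining $s_j$ are at most $1/5+4cp\le1/4$. Thus \eqref{sparse} holds with $\eps=1/2$.

Proposition \ref{prop} and \eqref{G} now provide a matrix $T_N$, having $Y$ and hence $X$ as a spectral set, and a rational matrix function $G_N$ with
$$\|G_N\|_X\le\tfrac32,\qquad\|G_N(T_N)\|\ge\tfrac12\sqrt{N/2}.$$
Moreover, $\|T_N\|\le\max_Y|z|\le a_N$. Hence $T=\bigoplus_NT_N$ is compact, its spectrum $\{0\}\cup\bigcup_N\sigma(T_N)$ lies in $X$, and $X$ is a spectral set for $T$. Since $\|G_N(T)\|\to\infty$, it is not a complete $K$-spectral set for any $K$.

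Now suppose that (iii) holds. Let $k_1<k_2<\cdots$ be the indices with $r_k\ge ca_k$, so that $k_1\le p$ and $k_{i+1}-k_i\le p$. Put
$$\alpha_i=a_{k_i},\qquad b_i=\frac{\alpha_i}{\alpha_i-z},\qquad g_i=\frac{\alpha_i}{\alpha_i-z}\cdot\frac{z}{z-\alpha_{i+1}}.$$
Below, $C$ denotes constants depending only on $p$ and $c$. On $X$ we have $|z-\alpha_i|\ge\frac c2\max(|z|,\alpha_i)$. Since $\alpha_{i+1}\le\alpha_i/8$, it follows that
\begin{equation}\label{sum}
\sum_i|g_i(z)|\le\frac4{c^2}\sum_i\min\Big(1,\frac{\alpha_i}{|z|}\Big)\min\Big(1,\frac{|z|}{\alpha_{i+1}}\Big)\le C,\qquad z\in X.
\end{equation}

\begin{lemma}\label{split}
Every rational matrix function $\Phi$ with $\|\Phi\|_X\le1$ can be written as a finite sum
$$\Phi=H'+H''+\sum_ig_i^2H_i,$$
where each of $H',H'',H_i$ is rational and is bounded by $C$ on a set obtained from $\overline\DD$ by removing at most $p+1$ of the disks $D_k$.
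\end{lemma}

\begin{proof}[Proof of Lemma \ref{split}]
Let $\Phi_k$ be the sum of the principal parts of $\Phi$ at its poles in $D_k$. The annulus $r_k\le|z-a_k|\le2r_k$ lies in $X$, and Cauchy's formula on its outer circle gives $\|\Phi-\Phi_k\|\le2$ on $\overline{D_k}$. Hence $\|\Phi_k\|\le3$ off $D_k$.

Put $\Phi_i^-=\sum_{k\ge k_i}\Phi_k$ and $\Phi_i^+=\Phi-\Phi_i^-$. These are the negative and nonnegative parts of the Laurent series $\sum_qA_qz^q$ of $\Phi$ on the circle $|z|=2\alpha_i$. This circle lies in $X$, so $\|A_q\|\le(2\alpha_i)^{-q}$. Define $Q_i=B_1b_i+B_2b_i^2+B_3b_i^3$, where
$$B_1=A_{-1}/\alpha_i,\qquad B_1+B_2+B_3=A_0,\qquad B_1+2B_2+3B_3=\alpha_iA_1.$$
Then $\|Q_i\|\le C$ off $D_{k_i}$. Moreover, $Q_i+\Phi_i^-=O(z^{-2})$ at $\infty$ and $Q_i-\Phi_i^+=O(z^2)$ at $0$. The function
$$F_i=(Q_i+\Phi_i^-)-(Q_{i+1}+\Phi_{i+1}^-)=(Q_i-\Phi_i^+)-(Q_{i+1}-\Phi_{i+1}^+)$$
therefore vanishes to second order at both $0$ and $\infty$. It is bounded by $C$ on
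$$X_i=\CC\setminus\bigcup_{k_i\le k\le k_{i+1}}D_k.$$
The only zeros of $g_i$ are simple zeros at $0$ and $\infty$. On $\partial X_i$ we have $\frac34\alpha_{i+1}\le|z|\le\frac54\alpha_i$, and so $|g_i|\ge\frac49\cdot\frac37$ there. By the maximum principle, $H_i=F_i/g_i^2$ is bounded by $C$ on $X_i$.

For $i_0$ so large that $\Phi_{i_0}^-=0$, we have
$$\Phi=(\Phi_1^+-Q_1)+Q_{i_0}+\sum_{i<i_0}g_i^2H_i.$$
We take $H'=\Phi_1^+-Q_1$ and $H''=Q_{i_0}$, and it only remains to bound $\Phi_1^+$. On the boundary of $\overline\DD\setminus\bigcup_{k<k_1}D_k$ we have $|z|\ge6\alpha_1$, so the estimate on the $A_q$ gives $\|\Phi_1^-\|\le1/2$ there. Hence $\|\Phi_1^+\|\le3/2$ on that set.
\end{proof}

Let $X$ be a spectral set for $T$, and decompose $\Phi$ as in Lemma \ref{split}. The sets in that lemma contain $X$, so they are spectral sets for $T$, and their complements have at most $p+2$ components. By Theorem \ref{growth}, the operators $H'(T)$, $H''(T)$ and $H_i(T)$ have norm at most $C$. By \eqref{sum}, every finite sum $\sum_i\pm g_i(T)$ has norm at most $C$. Averaging over the signs, we obtain
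$$\sum_ig_i(T)g_i(T)^*\le CI,\qquad\sum_ig_i(T)^*g_i(T)\le CI.$$
Thus $\sum_ig_i(T)H_i(T)g_i(T)$ is the product of a row, a diagonal operator and a column, each of norm at most $C$. We conclude that $\|\Phi(T)\|\le C$, which is (ii).
\end{proof}

\begin{remark}
Let $T$ be the compact operator of Theorem \ref{main}, and let $T'$ be its direct sum with a normal operator whose spectrum is $X$. Then $\sigma(T')$ is a spectral set for $T'$, but it is not a complete $K$-spectral set for any $K$. So the similarity problem has a negative answer even for operators whose own spectrum is a spectral set.
\end{remark}

\begin{remark}
A related line of work assumes only that each of $N$ disks of the sphere is a spectral set, and estimates the functional calculus on their intersection. Badea, Beckermann and Crouzeix (\cite{BBC}) obtained the complete bound $N+N(N-1)/\sqrt3$. For two disks, Putinar and Tsikalas (\cite{PT}) recently obtained the optimal complete bound $2$, also by means of renormed Hardy spaces; see \cite{Ts26} for domains with several holes. Theorem \ref{growth} assumes more, namely that the intersection itself is a spectral set. We do not know whether $K_N/\sqrt N$ has a limit.
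\end{remark}

\end{document}
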